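# A short proof of the deterministic truthful PTAS for related machines

Claude

*Autonomous unpublished manuscript*

**Abstract**

Christodoulou and Kovács proved that makespan minimization on related machines ($Q||C_{\max}$) admits a deterministic truthful PTAS. Their proof, and the later one of Epstein, Levin and van Stee, optimize over an exponentially large family of specially structured schedules by dynamic programming.

We show that polynomially many schedules are enough. From the jobs and the number of machines alone, one can compute a polynomial-size list of job partitions that contains a nearly optimal one for *every* vector of speeds. The mechanism picks the best entry of the list. The existence of the list follows from two short lemmas about rounding the number of machines of each speed, and monotonicity follows from the usual bottleneck argument.

## 1 Introduction

A basic question of *algorithmic mechanism design* [11] is whether approximation becomes harder when part of the input is held by selfish agents. The standard test case for agents with one private parameter is scheduling on *related machines*. There are $n$ jobs of public sizes and $m$ machines. A job of size $p$ takes time $p/s_i$ on machine $i$, and the goal is to minimize the *makespan*, the time at which the last machine finishes.

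The speed $s_i$ is known only to the owner of machine $i$. A *mechanism* collects reported speeds, allocates the jobs and pays the owners. Each owner maximizes her payment minus the time her machine works. The mechanism is *truthful* if reporting the true speed is a dominant strategy. Archer and Tardos [2] showed that an allocation algorithm can be made truthful by payments exactly when it is *monotone*: a machine that reports a lower speed, with the other reports unchanged, never receives more work.

Without incentives, the problem is strongly NP-hard and has a PTAS, due to Hochbaum and Shmoys [7]. Christodoulou and Kovács [4] proved that it also has a deterministic monotone PTAS. We give a short proof of their theorem.

### 1.1 Related Work

Archer and Tardos [2] gave an optimal monotone algorithm that takes exponential time. Andelman, Azar and Sorani [1] gave a deterministic monotone 5-approximation, and a monotone FPTAS for a fixed number of machines. Kovács [10] lowered the ratio 5 to 3. Dhangwatnotai, Dobzinski, Dughmi and Roughgarden [5] obtained a randomized PTAS that is truthful in expectation, and a deterministic scheme with quasi-polynomial running time.

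The PTAS of [4] finds an optimal path in a graph of configurations. It represents tiny jobs only approximately, and its monotonicity proof needs a detailed case analysis. The simplest earlier proof we know is that of Epstein, Levin and van Stee [6]. Their dynamic program works with exact workloads, which makes monotonicity easy. The difficulty moves into a structure theorem, proved through fractional schedules, magnitude vectors and bundles of "alternative jobs". Their framework also covers objectives other than the makespan, which we do not treat.

Closest to our approach is the FPTAS of [1]. It runs a non-monotone scheme on every rounded speed vector, and returns the result that is best for the reported speeds. We keep this plan, whose obstacle is that the number of rounded speed vectors is superpolynomial when $m$ is part of the input. Huang, Wang and Zhou [8] give a black-box reduction in a similar spirit for symmetric welfare problems. Chawla, Immorlica and Lucier [3] rule out such reductions for the makespan under arbitrary feasibility constraints. Their result does not apply here, where any job may go to any machine.

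### 1.2 Our results and techniques

We prove the main theorem of [4]: *for every fixed $0<\epsilon\le1$ there is a deterministic monotone $(1+3\epsilon)$-approximation algorithm for $Q||C_{\max}$ that runs in polynomial time, and its truthful payments can be computed in polynomial time.*

The new step is to replace all speed vectors by polynomially many. Group the machines into $O(\log m)$ classes of nearly equal speed. We cannot afford to record the exact size of each class, but we do not need to. A machine can take over the work of one machine from *each* much slower class, because these workloads form a geometric series with a small sum. So if $N$ machines are much faster than a given class, the size of that class may be rounded down to a multiple of $N+1$. A class now has many possible sizes only if it multiplies the number of machines seen so far by a large factor. These factors telescope, which leaves $m^{O(1)}$ possibilities for fixed $\epsilon$.

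We run an ordinary PTAS on each possibility and choose the best result. The ordinary PTAS [7] is the only outside result used, and it need not have any monotonicity property. The appendix shows that the same two lemmas can replace even this citation.

To our knowledge, this rounding of class sizes and the resulting polynomial-size list are new. The other ingredients are known. Optimizing over a speed-independent range and arguing about the bottleneck machine goes back to [2, 1, 5]. Moving the work of very slow machines to the fastest one is standard, and charging leftover work to much larger machines also occurs in non-truthful schemes; see [9] for both.

### 1.3 Preliminaries

The input consists of a set $P_I$ of $n$ jobs and speeds $s=(s_1,\dots,s_m)$. Sizes and speeds are positive rationals. The *workload* $|P|$ of a set of jobs is its total size, and $OPT(s)$ is the optimum makespan. We fix a rational $0<\epsilon\le 1$ and put
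$$\delta=\epsilon/4,\qquad q=1-\delta .$$

A *partition* $\mathcal P$ splits $P_I$ into $m$ sets, some of which may be empty. Its *sorted allocation* gives the $k$th heaviest set to the $k$th fastest machine, for every $k$. Ties among sets and among machines are broken in a fixed order. Let $M(\mathcal P,s)$ be the makespan of this allocation.

*Observation.* Every one-to-one assignment of the sets of $\mathcal P$ to the machines has makespan at least $M(\mathcal P,s)$. Indeed, one of the $k$ heaviest sets must go to a machine that is no faster than the $k$th fastest. In particular, lowering a speed cannot decrease $M(\mathcal P,s)$.

The result of Hochbaum and Shmoys [7] that we use is the following. For fixed $\epsilon>0$, a deterministic polynomial-time algorithm $\mathcal A$ finds, for every instance of $Q||C_{\max}$, an allocation whose makespan is at most $1+\epsilon$ times the optimum.

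## 2 Coarse vectors

This section defines the vectors of class sizes that we allow. Lemma 1 shows that there are few of them, and Lemma 2 shows how to round to one. Here $r$ and $T$ are arbitrary positive integers.

**Definition 1** (coarse vector). *For a vector $y=(y_0,\dots,y_{T-1})$ of non-negative integers, let*
$$u_t=1+\sum_{0\le h\le t-r}y_h\qquad(0\le t<T+r).$$
*The vector is* coarse *if $y_t$ is a multiple of $u_t$ for every $t<T$. We write $\mathcal Y(r,T)$ for the set of nonzero coarse vectors whose entries sum to at most $m$.*

**Lemma 1.** *The set $\mathcal Y(r,T)$ has at most $2^T(m+1)^{2r}$ elements, and it can be listed in time polynomial in this bound.*

*Proof.* For $y\in\mathcal Y(r,T)$ define positive integers $z_t=1+y_t/u_t$. Since $u_t$ depends only on entries before $y_t$, the vector $z$ determines $y$. We have $u_{t+r}\ge u_t+y_t=z_tu_t$, and $u_t=1$ for $t<r$. Therefore
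$$\prod_{t=0}^{T-1}z_t\;\le\;\prod_{t=0}^{T-1}\frac{u_{t+r}}{u_t}\;=\;\prod_{t=T}^{T+r-1}u_t\;\le\;(m+1)^r .$$
So every $z$ that arises contributes at least 1 to the following sum over all vectors of $T$ positive integers (this is Rankin's trick):
$$|\mathcal Y(r,T)|\;\le\;\sum_{z}\frac{(m+1)^{2r}}{z_0^2\cdots z_{T-1}^2}\;=\;(m+1)^{2r}\Big(\frac{\pi^2}{6}\Big)^{T}\;\le\;2^T(m+1)^{2r}.$$
To list the vectors, choose $y_0,y_1,\dots$ in turn, each a multiple of the already known $u_t$, keeping the sum at most $m$. Every such prefix can be completed with zeros, so the search has no dead ends other than the zero vector. □

**Lemma 2.** *Suppose we have between $1$ and $m$ items, each belonging to one of the classes $0,\dots,T-1$. We can keep some of the items, and make each other item the* guest *of one kept item, so that*

1. *the numbers $y_t$ of kept items of class $t$ form a vector in $\mathcal Y(r,T)$;*
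2. *a kept item of class $h$ has at most one guest from each class $t\ge h+r$, and no other guests.*

*Proof.* Treat the classes in the order $t=0,1,\dots$. In class $t$, keep as many items as possible subject to their number being a multiple of $u_t$. At most $u_t-1$ items remain, and exactly $u_t-1$ items were kept in the classes $h\le t-r$. Make the remaining items guests of distinct ones among these. The first nonempty class has $u_t=1$ and is kept entirely, so $y\ne0$. □

## 3 The list of partitions

We now construct the range of the mechanism. Let $r$ and $T$ be the least positive integers with
$$q^r\le\delta^2,\qquad q^T\le\delta/m .$$
For $y\in\mathcal Y(r,T)$, let $I_y$ be the instance with jobs $P_I$ and with $y_t$ machines of speed $q^t$ for each $t$. Run $\mathcal A$ on $I_y$, and add empty sets to its output to obtain a partition $\mathcal P_y$ into $m$ sets. Let $\mathcal L$ be the list of all the $\mathcal P_y$, in lexicographic order of $y$. The construction does not look at the reported speeds.

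**Theorem 1.** *For fixed $\epsilon$, the list $\mathcal L$ can be computed in polynomial time. For every speed vector $s$, it contains a partition $\mathcal P$ with $M(\mathcal P,s)\le(1+3\epsilon)\,OPT(s)$.*

*Proof.* We have $r=O(\delta^{-1}\log\delta^{-1})$ and $T=O(\delta^{-1}\log(m/\delta))$. By Lemma 1, the list has $(m+1)^{O(\delta^{-1}\log\delta^{-1})}$ entries and can be computed in polynomial time.

Fix $s$, scaled so that the largest speed is 1. Take an optimal allocation, and write $OPT=OPT(s)$. Call machine $i$ *negligible* if $s_i\le q^T$. Otherwise give it the class $t<T$ with $q^{t+1}<s_i\le q^t$. Apply Lemma 2 to the machines that are not negligible, and let $y$ be the resulting vector. All machines of class 0 are kept.

Move the jobs of every guest to its kept machine. A kept machine of class $h$ then has workload at most
$$\Big(q^h+\sum_{t\ge h+r}q^t\Big)OPT=\Big(1+\frac{q^r}{\delta}\Big)q^h\,OPT\le(1+\delta)\,q^h\,OPT .$$
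The negligible machines together hold work at most $mq^T\,OPT\le\delta\,OPT$. Move it to one machine of class 0. All jobs are now on kept machines, and each kept machine of class $h$ has workload at most $(1+2\delta)q^h\,OPT$. Hence the optimum of $I_y$ is at most $(1+2\delta)OPT$.

The allocation that $\mathcal A$ finds for $I_y$ thus has makespan at most $(1+\epsilon)(1+2\delta)OPT$. Run this allocation on the kept machines, whose true speeds are more than $q$ times their speeds in $I_y$. By the Observation and $\delta\le1/4$,
$$M(\mathcal P_y,s)\le(1+\epsilon)\,\frac{1+2\delta}{1-\delta}\,OPT\le(1+\epsilon)(1+4\delta)\,OPT\le(1+3\epsilon)\,OPT .\qquad□$$

## 4 The deterministic algorithm

We state the algorithm, prove that it is monotone, and compute its payments.

### 4.1 The monotone PTAS

> **Algorithm** SELECT
>
> Input: jobs $P_I$ and reported speeds $s$.
>
> 1. Compute the list $\mathcal L$ from $P_I$, $m$ and $\epsilon$.
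> 2. Let $\mathcal P$ be the first entry of $\mathcal L$ that minimizes $M(\mathcal P,s)$.
> 3. Output the sorted allocation of $\mathcal P$.

Steps 2 and 3 use the exact job sizes and speeds. Theorem 1 immediately gives the following.

**Theorem 2.** *For every fixed $0<\epsilon\le1$, algorithm SELECT is deterministic, runs in polynomial time, and outputs an allocation of makespan at most $(1+3\epsilon)\,OPT(s)$.*

### 4.2 Monotonicity

**Theorem 3.** *Algorithm SELECT is monotone.*

*Proof.* Let $s'$ arise from $s$ by lowering $s_i$ to $s_i'$. The list is the same for both inputs. Let $\mathcal P$ and $\mathcal P'$ be the chosen entries, and let $w$ and $w'$ be the workloads of machine $i$. By the Observation, no entry has a smaller value $M$ under $s'$ than under $s$.

CASE 1: $M(\mathcal P,s')=M(\mathcal P,s)$. Then $\mathcal P$ is still the first minimizer, so $\mathcal P'=\mathcal P$. Machine $i$ has not moved forward in the order of speeds, so $w'\le w$.

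CASE 2: $M(\mathcal P,s')>M(\mathcal P,s)$. Run the old allocation with the new speeds. By the Observation, some machine finishes at time $M(\mathcal P,s')$ or later. It must be machine $i$, since all the others still finish by time $M(\mathcal P,s)$. Therefore
$$\frac{w'}{s_i'}\le M(\mathcal P',s')\le M(\mathcal P,s')\le\frac{w}{s_i'},$$
and again $w'\le w$. □

### 4.3 Payments

**Theorem 4.** *Payments that make SELECT truthful can be computed in polynomial time.*

*Proof.* If $m=1$, any constant payment is truthful, so let $m\ge2$. Write $b_j=1/s_j$ for the bid of machine $j$. Fix $i$ and the other bids, and let $w(x)$ be the workload of $i$ when it bids $x$. By Theorem 3, $w$ is non-increasing. By Theorem 2, $w(x)=0$ for large $x$, because the optimum stays bounded as $x$ grows. We use the payment of [2],
$$b_i\,w(b_i)+\int_{b_i}^{\infty}w(x)\,dx .$$
An owner with true cost $c$ per unit of work who bids $b_i$ instead of $c$ loses $\int_c^{b_i}\big(w(x)-w(b_i)\big)\,dx\ge0$. So the mechanism is truthful, and a truthful owner has non-negative utility.

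It remains to compute the integral. Let $\mathcal W$ be the set of positive workloads of sets occurring in $\mathcal L$. The output of SELECT is determined by comparisons among the bids and among the products $Wb_j$ with $W\in\mathcal W$. As the bid $x$ of machine $i$ varies, such a comparison can change only at a point $x=b_jW/W'$ with $j\ne i$ and $W,W'\in\mathcal W$. There are polynomially many such points. The function $w$ is constant between consecutive ones, and zero after the last. One run of SELECT in each interval gives the integral exactly. □

Theorems 2, 3 and 4 together are the main theorem of [4].

## Appendix: A list without the classical PTAS

The proof above is complete. This appendix only removes its use of [7], by applying Lemma 2 to sets of jobs instead of machines. The split into large and small jobs is the classical one. Section 4 applies unchanged to the resulting list.

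**Proposition 1.** *For fixed $\epsilon$, a speed-independent list with the guarantee of Theorem 1 can be computed directly, with $Poly(n,m)$ arithmetic operations.*

*Proof.* *1. (rounding)* Scan the jobs from largest to smallest. Round a job up to the previous rounded size if it exceeds $q$ times that size, and otherwise leave it unchanged. Each size grows by a factor less than $1/q$, and distinct rounded sizes differ by a factor of at least $1/q$. Choose the unit so that the rounded sizes sum to 1. Sizes and workloads below are the rounded ones, unless stated otherwise.

*2. (types)* A set has *level* $h$ if its workload lies in $(q^{h+1},q^h]$. A job is *small* for level $h$ if its size is at most $\delta q^h$, and *large* otherwise. A set of level $h$ has at most $\lfloor1/\delta\rfloor$ large jobs. With $r$ as in Section 3, at most $r$ distinct sizes lie in $(\delta q^h,q^h]$.

The *type* of a set is its level together with the multiset of sizes of its large jobs. Each level has at most $K=(r+1)^{\lfloor1/\delta\rfloor}$ possible types. Give those of level $h$ distinct numbers between $hK$ and $hK+K-1$. Let $\ell$ and $H$ be the least positive integers with $Kq^\ell\le\delta^2$ and $q^H\le\delta/m^2$.

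*3. (the list)* For each $y\in\mathcal Y(K\ell,KH)$ attempt the following. Open $y_c$ bins of type $c$, for every $c$, and put into each bin large jobs of the sizes its type prescribes. Then take the remaining jobs in non-increasing order of size. Put each into the first bin for whose level $h$ it is small, and whose current workload is at most $(1+2\delta)q^h$.

If every step is possible, add the resulting partition, padded with empty sets, to the list. Since $K$ and $\ell$ are constants and $H=O(\log(m+1))$, Lemma 1 gives the running time.

*4. (a reference packing)* Fix $s$ and an optimal allocation of the original jobs. Its sets of level less than $H$ are our items, and the class of an item is the number of its type. The heaviest set has workload at least $1/m$, so it is an item. Apply Lemma 2 with parameters $K\ell$ and $KH$, obtaining a vector $y$.

The guests of a kept set of level $h$ have levels at least $h+\ell$, with at most $K$ guests per level. Their total workload is at most $Kq^{h+\ell}/\delta\le\delta q^h$. Merge them into the kept set. The heaviest set has the lowest level, so it is kept. Merge into it also the sets that are not items. Their total workload is at most $mq^H\le\delta/m$, which is at most $\delta$ times its own.

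In this *reference packing*, a kept set of original level $h$ has workload at most $(1+2\delta)q^h$, and every job added to it is small for level $h$.

*5. (the attempt for this $y$ succeeds)* Identify the bins with the kept sets. Jobs of equal size are interchangeable, so we may assume that each bin receives the same large jobs as in the reference packing.

Consider the turn of a remaining job $p$, and let $B$ be the set of bins for which $p$ is small. The reference packing puts $p$ and all earlier remaining jobs into bins of $B$, since each is at least as large as $p$ and small for its own bin. Thus $B$ is nonempty, and the jobs now in $B$ are a subset of those that the reference packing puts there. Some bin of $B$ therefore holds no more than its reference workload, and can accept $p$.

A bin of level $h$ ends with workload at most $(1+3\delta)q^h$. The corresponding set of the optimal allocation has unrounded workload more than $q^{h+2}$. Give each bin to the machine that held that set. The makespan is at most $(1+3\delta)q^{-2}\,OPT(s)\le(1+12\delta)\,OPT(s)=(1+3\epsilon)\,OPT(s)$, and the Observation completes the proof. □

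## References

[1] N. Andelman, Y. Azar, and M. Sorani. Truthful approximation mechanisms for scheduling selfish related machines. *Theory of Computing Systems* 40(4):423–436, 2007.

[2] A. Archer and É. Tardos. Truthful mechanisms for one-parameter agents. *FOCS 2001*, 482–491.

[3] S. Chawla, N. Immorlica, and B. Lucier. On the impossibility of black-box transformations in mechanism design. *STOC 2012*; arXiv:1109.2067.

[4] G. Christodoulou and A. Kovács. A deterministic truthful PTAS for scheduling related machines. *SODA 2010*; arXiv:0907.3068.

[5] P. Dhangwatnotai, S. Dobzinski, S. Dughmi, and T. Roughgarden. Truthful approximation schemes for single-parameter agents. *SIAM Journal on Computing* 40(3), 2011.

[6] L. Epstein, A. Levin, and R. van Stee. A unified approach to truthful scheduling on related machines. *Mathematics of Operations Research* 41(1):332–351, 2016; arXiv:1207.3523.

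[7] D. S. Hochbaum and D. B. Shmoys. A polynomial approximation scheme for scheduling on uniform processors: using the dual approximation approach. *SIAM Journal on Computing* 17(3):539–551, 1988.

[8] Z. Huang, L. Wang, and Y. Zhou. Black-box reductions in mechanism design. *APPROX 2011*.

[9] K. Jansen. An EPTAS for makespan minimization on uniform machines. arXiv:2612.07761, 2026.

[10] A. Kovács. Fast monotone 3-approximation algorithm for scheduling related machines. *ESA 2005*.

[11] N. Nisan and A. Ronen. Algorithmic mechanism design. *Games and Economic Behavior* 35:166–196, 2001.
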